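\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\x}{\underline x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{sp}

\begin{document}

\title{Enumerative invariants of real symplectic six-manifolds\\ without semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider Welschinger's signed count of real rational pseudo-holomorphic curves in an arbitrary closed real symplectic six-manifold, in any class of positive even Chern number. We prove that it is invariant unless the class splits in a way prescribed by a congruence modulo four. Neither semipositivity nor orientability of the real locus is assumed, and no virtual technique is used. We also prove a converse. In particular, for non-orientable real loci, the invariance originally stated in the strongly semipositive case does not always hold.

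\section*{Introduction}

Let $(X,\omega,c_X)$ be a closed real symplectic six-manifold and $d$ be a homology class with $c_1(d)=2k>0$. For a generic real almost complex structure $J$, finitely many real rational $J$-holomorphic curves of class $d$ contain a given real configuration of $k$ points. When one of these points is real, Welschinger \cite{W1,W2} attaches to each curve a sign, its spinor state, which depends on a $Pin^\eps$ structure on the real locus, $\eps=\pm1$. The main theorem of \cite{W2}, Theorem 4.1, states that the sum $\chi$ of these signs is independent of $J$ and of the points under two hypotheses. The first is that $c_1(d)>2$. The second is that $X$ is strongly semipositive, that is, has no spherical class of positive area with Chern number $0$ or $-1$. Both serve to exclude multiply covered curves, and Remark 4.4 of \cite{W2} raises the problem of removing them.

The later treatments of these invariants that we know of assume orientability. Cho \cite{Cho} counts discs with boundary on an orientable real locus in the strongly semipositive case. Solomon \cite{Sol} uses Kuranishi structures to define invariants of all six-manifolds with orientable real locus, and identifies them with twice Welschinger's in the strongly semipositive case. See also Chen--Zinger \cite{CZ} and Solomon--Tukachinsky \cite{ST}. For non-orientable Lagrangians, Kedar and Solomon \cite{KS} construct an $A_\infty$ algebra as a step towards open Gromov--Witten invariants.

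Here we remove both hypotheses, whether or not the real locus is orientable. We prove that $\chi$ is invariant unless $d=d_1+d_2$, where $d_1$ and $d_2$ are classes of real symplectic spheres such that
$$-1\le c_1(d_2)<c_1(d)\qquad\text{and}\qquad c_1(d_2)\equiv\eps \pmod 4,$$
see Theorem \ref{main}. No such splitting exists in the orientable case. There, the conclusion is the one to be expected from \cite{Sol}, and our contribution is a direct proof for the actual count of curves. In the non-orientable case we obtain new invariants, among them a signed count of the real anticanonical conics through a real point of any real Fano threefold.

The congruence cannot be dispensed with. Theorem \ref{converse} gives a converse, and \S\ref{examples} shows that $\chi$ already fails to be invariant in the quadric threefold and in $\C P^2\times\C P^1$. The invariance theorems of \cite{W1,W2} must therefore be restricted when the real locus is not orientable. The cases which our two theorems leave undecided are listed in Remark \ref{limits}.

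We take from \S5.2 of \cite{W2} the idea of moving $J$ along a wall until it is integrable near the degenerate curve. To apply it to multiple curves, we work with cycles instead of maps, as in \cite{IP,DW}, and argue by induction on their multiplicities. The walls caused by spheres of Chern number $-1$ carry families of cycles of excess dimension. We cross them by means of a flip.

\tableofcontents

\section{Preliminaries}

Throughout, $(X,\omega,c_X)$ is a closed connected real symplectic six-manifold, $L$ is a component of its real locus $\R X$, and $\mathfrak p$ is a $Pin^\eps$ structure on $L$. Here $\eps=\pm1$ is the square of the lift of a reflection. Such a structure always exists for $\eps=-1$. We fix $d\in H_2(X;\Z)$ with $(c_X)_*d=-d$ and $c_1(d)=2k>0$, a class $h\in H_1(L;\Z/2)$, and a real configuration $\x$ of $k$ distinct points. It has $r\ge1$ real points, all in $L$, and $x_1$ is one of them. If $k$ is even, we also fix an orientation $\mathfrak o$ of $T_{x_1}L$.

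Let $\cJ$ be the space of smooth $\omega$-tame almost complex structures for which $c_X$ is antiholomorphic. If $J_*\in\cJ$ is compatible with $\omega$, the Cayley transform $J\mapsto(J+J_*)^{-1}(J-J_*)$ identifies $\cJ$ with the invariant $J_*$-antilinear endomorphisms of $TX$ of norm less than one. All interpolations between elements of $\cJ$ are made in this convex set, where a condition of the form $Jv=v'$ is affine. A \emph{$J$-sphere}, or simply a sphere, is the image of a simple $J$-holomorphic map $\C P^1\to X$.

Any path $\x(t)$ of real configurations is induced by an equivariant Hamiltonian isotopy $\phi_t$. Moving the points thus amounts to replacing $J$ by $\phi_t^*J$, and we use both descriptions.

\subsection{Spinor states}

We recall the definition from \S\S1.2 and 3 of \cite{W2}. The \emph{sign} of a loop of frames of $L$ is $+1$ if it lifts to a loop in $\mathfrak p$, and $-1$ otherwise.

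Let $C$ be a real immersed sphere of class $d$ which passes exactly once through each point of $\x$. Its normal bundle $N$ carries a real-linear Cauchy--Riemann operator $D$. On invariant sections vanishing at $\x$, this operator has index zero, and we call $C$ \emph{regular} when it is invertible there. If $C$ is regular and $D$ is complex linear, then $N\cong\cO(k-1)^2$. The tangent line and the real parts of the two summands define a path of frames along $\R C$. It is closed if $k$ is odd. If $k$ is even, one closes it by a half twist in a direction prescribed by $\mathfrak o$. The spinor state $\spn(C)$ is the sign of this loop. In general, one joins $D$ to an invertible complex linear operator by a generic path, and changes the sign each time invertibility fails. This is well defined by Proposition 3.2 of \cite{W2}. We shall use two properties.
\begin{itemize}
\item[(S1)] $\spn(C)$ is the sign of a loop of frames along $\R C$ which is independent of $\mathfrak p$ and can be chosen continuously along a path of regular spheres.
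\item[(S2)] Suppose that a compact one-dimensional manifold of immersed spheres as above is cut out transversely over a path in $\cJ$, and that its boundary consists of the spheres over the two ends, all regular. Then the sums of the spinor states over the two ends agree.
\end{itemize}
The first property follows from the definition, a change of sign being realized by a full twist. The second holds because $\spn(C)$ is the sign of $D$ relative to an orientation of its determinant line which depends continuously on $C$; see Theorem 5.2 of \cite{W2}. Neither involves semipositivity.

\subsection{Local models for reducible curves}

A \emph{nodal pair} is the union $Z$ of two embedded invariant symplectic spheres $C_1,C_2$ with real parts in $L$, which meet at a single point $y\in L$ and satisfy $T_yC_1\cap T_yC_2=0$.

Given integers $a_1,b_1,a_2,b_2$, consider $\C^3$ with coordinates $(u_1,u_2,w)$, and complete its first two axes to spheres $C_1,C_2$ by means of the charts
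$$(u_1^{-1},\,u_2u_1^{-a_1},\,wu_1^{-b_1})\qquad\text{and}\qquad(u_1u_2^{-a_2},\,u_2^{-1},\,wu_2^{-b_2}).$$
We denote by $Y$ the resulting germ of complex manifold along $C_1\cup C_2$, with its standard real structure. It is a neighbourhood of the zero section in a line bundle $M$ over the surface $\Sigma=\{w=0\}$. The curve $C_i$ has self-intersection $a_i$ in $\Sigma$, and $M$ has degree $b_i$ on it.

\begin{lemma}\label{model}
Let $Z$ be a $J$-holomorphic nodal pair and let $a_i+b_i+2=c_1(C_i)$. There is $J'\in\cJ$, equal to $J$ on $TC_1$ and $TC_2$, such that the germ of $(X,J',c_X)$ along $Z$ is isomorphic to $Y$.

Likewise, let $E$ be a real embedded $J$-sphere with $\R E\neq\emptyset$ and let $a+b+2=c_1(E)$. There is $J'\in\cJ$, equal to $J$ on $TX|_E$, whose germ along $E$ is that of the zero section of $\cO(a)\oplus\cO(b)$.
\end{lemma}

\begin{proof}
Choose real biholomorphisms from the components of $Z$ to those of the model, preserving the nodes. Smooth complex bundles with real structure over $(\C P^1,\mathrm{conj})$ are classified by rank and degree \cite{BHH}. In particular they split, so that their automorphisms act transitively on the real frames at a real point. The differentials of our two maps therefore extend to an equivariant complex linear isomorphism $\Phi:TX|_Z\to TY|_Z$.

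Take an equivariant smooth chart at $y$ which extends the two maps and has differential $\Phi(y)$. After a $C^0$-small real-linear modification which does not affect $TC_1$ and $TC_2$, the map $\Phi$ is the differential of this chart near $y$. Using the exponential maps of invariant metrics which are Euclidean in the charts, we extend $\Phi$ to an equivariant diffeomorphism between neighbourhoods. The pull-back of the complex structure of $Y$ is $C^0$-close to $J$ along $Z$. Hence it is tame near $Z$, and we patch it with $J$. For a smooth curve, no modification of $\Phi$ is needed.
\end{proof}

The following computation is the source of the congruence modulo four.

\begin{lemma}\label{sign}
Assume that $a_1+a_2+2=b_1+b_2=k-1$. Let $Z_t\subset\Sigma$, $t\in\R$, be a family of real curves with $Z_0=Z$, given near the node by $u_1u_2=tf(u_1,u_2,t)$ with $f(0)\ne0$. If $k$ is even, let $\mathfrak o$ be given near a point of $\R C_1\setminus\{y\}$. Then, for small $t\neq0$,
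$$\spn(Z_t)\spn(Z_{-t})=(-1)^{a_2(b_2+1)}\,\eps^{a_2+b_2}.$$
This product is $+1$ if $c_1(C_2)$ is even. If $b_2=a_2+1$, it is $-1$ exactly when $c_1(C_2)\equiv\eps\pmod4$.
\end{lemma}

\begin{proof}
The normal bundle of $Z_t$ is the sum of its normal bundle in $\Sigma$ and of $M$, both of degree $k-1$. The relevant frames are thus made of a tangent vector, a normal vector in $\R\Sigma$ and a vector of $\R M$.

Let $e_1,e_2,e_3\in Pin_3^\eps$ lift the coordinate reflections. They anticommute and have square $\eps$. Transport the coordinate frame at $y$ once around $\R C_i$, keeping each of its vectors in the corresponding line. A lift of this frame comes back multiplied by an element $g_i\in Pin_3^\eps$, and $g_2=\pm e_1^{a_2}e_3^{b_2}$. Let $R$ be the lift, by continuity from the identity, of the quarter turn in the $(u_1,u_2)$-plane.

The two real smoothings follow $\R C_1$, turn left or right at $y$, follow $\R C_2$ in one direction or the other, and turn back. Their holonomies are
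$$H_+=R^{-1}g_2R\,g_1\qquad\text{and}\qquad H_-=R\,g_2^{-1}R^{-1}g_1 .$$
Now $R$ commutes with $e_3$ and $Re_1R^{-1}=-R^{-1}e_1R$, while $g_2^2=(-1)^{a_2b_2}\eps^{a_2+b_2}$. Hence $H_-=(-1)^{a_2(b_2+1)}\eps^{a_2+b_2}H_+$. When $k$ is even, both paths are closed by the same half twist, because $\mathfrak o$ reaches their starting point along $\R C_1$. This proves the formula. The last assertions follow from $c_1(C_2)=a_2+b_2+2$.
\end{proof}

\subsection{Obstructed classes}

Let $\Gamma\subset H_2(X;\Z)\times H_1(L;\Z/2)$ be the set of pairs $([C],[\R C])$, where $C$ is an embedded invariant symplectic sphere with non-empty real part contained in $L$. For such a sphere,
\begin{equation}\label{parity}
c_1(C)\equiv\langle w_1(L),[\R C]\rangle\pmod 2 .
\end{equation}

\begin{lemma}\label{semigroup}
Any two elements of $\Gamma$ are represented by the components of a nodal pair which is holomorphic for some $J\in\cJ$. The set $\Gamma$ is closed under addition.
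\end{lemma}

\begin{proof}
Every isotopy of $L$ extends to an equivariant Hamiltonian isotopy of $X$. An invariant symplectic plane in $T_yX=T_yL\oplus T_y^*L$ is spanned by a vector $v$ and a covector $\alpha$ with $\alpha(v)=1$, and $GL_3^+(\R)$ is transitive on such pairs. We can thus make the two spheres tangent to the first two axes of an equivariant Darboux chart. After a $C^1$-small equivariant perturbation, they coincide with these axes near the origin and have no other common point. The standard structure of the chart then extends to a suitable $J$. Replacing the axes by the curve $\{u_1u_2=t,\ w=0\}$, with $t$ real and small, and cutting off, gives a sphere representing the sum.
\end{proof}

\begin{defi}\label{obstructed}
The pair $(d,h)$ is \emph{obstructed} if it is the sum of two elements $(d_1,h_1)$ and $(d_2,h_2)$ of $\Gamma$ such that $-1\le c_1(d_2)<c_1(d)$ and $c_1(d_2)\equiv\eps\pmod4$.
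\end{defi}

\section{Moduli space of real rational cycles}

\subsection{Transversality}\label{transv}

Consider invariant finite collections of distinct spheres, subject to incidence conditions. Each condition, taken together with its conjugate, has a real codimension which we call its \emph{cost}.
\begin{itemize}
\item Passing through a given real point costs $2$ for a real branch, and $4$ for a pair of conjugate branches. Passing through a given pair of conjugate points costs $4$.
\item A meeting of two real branches, or of two conjugate branches, at a real point costs $1$.
\item Any other meeting of two branches, a tangential meeting, or a critical point of a parameterization costs at least $2$.
\end{itemize}
The universal moduli space of solutions is a manifold. Its projection to $\cJ$ is Fredholm, and the \emph{index} of the problem is the sum of the Chern numbers minus the total cost. This follows, by averaging over $c_X$, from the transversality of evaluation maps and of their first jets \cite[\S\S3.4, 6.2]{MS}, \cite{OZ}. As usual, these statements are proved in Banach spaces of almost complex structures. For a generic $J$ the linearized problems are surjective, and over a generic path their cokernels have dimension at most one. Only problems of index $\ge0$, respectively $\ge-1$, then have solutions.

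The proof perturbs $J$ only near injective points of each sphere, chosen in any open set which it meets. It therefore remains valid when $J$ is kept fixed to infinite order on a closed set containing none of the spheres. Meeting a fixed real embedded curve in this set has the same cost as above.

\begin{lemma}\label{countable}
Over each point of a generic path, the following problems have at most countably many solutions: those of negative index, and those of index zero concerning one real sphere or one pair of conjugate spheres.
\end{lemma}

\begin{proof}
The first case is clear. In the second, apply transversality to pairs of solutions with distinct images. The sum of the dimensions of their cokernels is at most one. Hence all solutions, except possibly for one image, have an invertible linearization and are isolated.
\end{proof}

\begin{lemma}\label{operators}
Restrict the normal operator of a real embedded sphere $C$ to the invariant, or to the anti-invariant, sections which satisfy finitely many pointwise linear conditions. Let $\iota$ be its index. Take a path of structures making $C$ holomorphic. After a small perturbation which does not change them on $TX|_C$, the operator is injective at all interior times if $\iota=-1$. If $\iota=0$, it is invertible except at isolated times, where its kernel has dimension one. For two spheres, these times may be assumed distinct.
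\end{lemma}

\begin{proof}
Adding to $J$ a term which vanishes on $C$ changes the operator by a term $A$ of order zero, given by the normal derivative of the added term. Any equivariant $A$ supported in a small pair of conjugate discs arises in this way. If $v\ne0$ lies in the kernel, then $A\mapsto Av$ maps onto the cokernel, by unique continuation for $v$ and for the solutions of the adjoint equation. Thus the non-injective operators with cokernel of dimension $c$ lie locally in a submanifold of codimension $c$. The result follows from the Sard--Smale theorem. Two spheres can be perturbed independently.
\end{proof}

\subsection{Cycles and local counts}

Let $\cZ$ be the space of pairs $(J,Z)$, where $J\in\cJ$ and $Z=\sum m_iC_i$ is the image, with multiplicities, of a real stable $J$-holomorphic map of genus zero. This map is required to have class $d$, real part of class $h$, and marked points sent equivariantly to $\x$. Cycles are given the topology of currents. By Gromov compactness, the projection $\pi:\cZ\to\cJ$ is proper.

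The \emph{complexity} of $Z$ is $0$ if $Z$ is reduced and irreducible, and $\max m_i$ otherwise. It is upper semicontinuous. Every component of a cycle close to $Z$ is close to a subcycle of $Z$, and is homologous to it in a small neighbourhood of $Z$.

Let $\cU\subset\cJ$ be open. A \emph{block} over $\cU$ is an open and closed subset $\cW$ of $\pi^{-1}(\cU)$. By properness, any open and closed subset of a fibre $\pi^{-1}(J)$ extends to a block over a neighbourhood of $J$. When all cycles of $\cW$ over $J$ are regular spheres, they are finite in number, and we denote by $\chi_\cW(J)$ the sum of their spinor states. This function is locally constant on an open subset of $\cU$, which is dense by the next lemma. We say that $\chi_\cW$ is constant when it takes a single value on this subset.

We call $(J,Z)$ a \emph{wall} in the following three cases.
\begin{itemize}
\item[(a)] $Z=C_1+C_2$ is a nodal pair, $y\notin\x$ and $c_1(C_i)\ge0$. Moreover, setting $k_i=\#(\x\cap C_i)$ and $\iota_i=c_1(C_i)-2k_i$, we have $(\iota_1,\iota_2)=(0,0)$ or $(\pm1,\mp1)$.
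\item[(b)] $Z=C_1+mC_2$ with $m\ge2$, where $C_1\cup C_2$ is a nodal pair, $\x\subset C_1\setminus\{y\}$ and $c_1(C_2)=0$.
\item[(c)] $k=1$ and $Z=2E$, where $E$ is a real embedded sphere through $x_1$.
\end{itemize}
The deformations of a wall are governed by an operator $\cD_Z$ of index $-1$. In case (c), it is the normal operator of $E$ on invariant sections vanishing at $x_1$. In cases (a) and (b), it is the sum of the two normal operators, acting on the pairs $(v_1,v_2)$ of invariant sections which vanish at $\x$ and have the same image in the line $\nu=T_yL/(T_y\R C_1+T_y\R C_2)$. The wall is called \emph{injective} when $\cD_Z$ is.

\begin{lemma}\label{generic}
For generic $J$, all cycles are regular embedded spheres. Over a generic path, a cycle without component of negative Chern number is either an immersed sphere passing once through each point of $\x$, or an injective wall.
\end{lemma}

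\begin{proof}
Let $Z$ be such a cycle over a generic path, and set $\delta=2k-c_1(Z_{\rm red})\ge0$. Passing through $\x$ costs at least $2k$. Hence $\delta$ plus the cost of all further incidences of $Z_{\rm red}$ is at most one. In particular, $x_1$ lies on a real branch.

If $\delta=1$, there is no further incidence. Being connected, $Z_{\rm red}$ is then a single embedded sphere $E$. Writing $Z=mE$, we get $(m-1)c_1(E)=1$, which is case (c).

If $\delta=0$, the multiple components have Chern number zero. If $Z_{\rm red}$ is irreducible, then $Z$ is reduced, immersed, and passes once through each point of $\x$. Otherwise there is exactly one further incidence, of cost one. Thus $Z_{\rm red}$ has two embedded components meeting once. One of them has a real branch through $x_1$, so that both are real and form a nodal pair. We have $\iota_1+\iota_2=0$ and $\iota_i\ge-1$. A multiple component has $\iota_i=-2k_i$, hence $k_i=0$. These are cases (a) and (b).

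In all three cases $\cD_Z$ has index $-1$ and a cokernel of dimension at most one, so that it is injective. For a single generic $J$, no sphere has negative Chern number, and the same count leaves no room for further incidences.
\end{proof}

\section{Statement of the results}

\subsection{Statements}

For generic $J$, let $\mathcal R_d(\x,J,h)$ be the finite set of real $J$-spheres of class $d$ through $\x$ whose real part has class $h$. Welschinger's count is
$$\chi^{d,h}_r(\x,J)=\chi_\cZ(J)=\sum_{C\in\mathcal R_d(\x,J,h)}\spn(C).$$

\begin{theo}\label{main}
Let $(X,\omega,c_X)$ be any closed connected real symplectic six-manifold and $L$ be a component of $\R X$ with a $Pin^\eps$ structure. Let $c_1(d)=2k\ge2$, and let $\x$ be a real configuration of $k$ points with $r\ge1$ real ones, all in $L$. If $(d,h)$ is not obstructed, then the integer $\chi^{d,h}_r(\x,J)$ is independent of the generic $J\in\cJ$ and of $\x$.
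\end{theo}

When $k$ is even, $\mathfrak o$ is understood to follow the motion of $x_1$. We denote the invariant by $\chi_r^{d,h}$. It gives the lower bound $|\chi_r^{d,h}|\le\#\mathcal R_d(\x,J,h)$. Since taming is an open condition, it is also constant along any path of real symplectic forms for which $(d,h)$ remains unobstructed.

\begin{cor}\label{cases}
The count $\chi_r^{d,h}$ is invariant in each of the following cases.
\begin{enumerate}
\item $L$ is orientable, whatever $X$ and the other components of $\R X$ may be.
\item $c_1(d)=2$, $\eps=-1$, and no element of $\Gamma$ has Chern number $-1$. The last condition holds for strongly semipositive manifolds, and in particular for real Fano threefolds with an anticanonical K\"ahler form.
\end{enumerate}
\end{cor}

Indeed, the first case follows from (\ref{parity}), and in the second an obstruction would require $c_1(d_2)=-1$. In the opposite direction, we have the following.

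\begin{theo}\label{converse}
Let $k$ be odd, and let $r\ge3$ if $\eps=-1$. If $(d,h)$ has a splitting as in Definition \ref{obstructed} with $c_1(d_2)>0$, then $\chi^{d,h}_r(\x,J)$ depends on the generic $J\in\cJ$.
\end{theo}

\begin{cor}
Let $k$ be odd. Assume either that $\eps=+1$, or that $r\ge3$ and no element of $\Gamma$ has Chern number $-1$. Then $\chi_r^{d,h}(\x,J)$ is independent of the generic $J$ if and only if $(d,h)$ is not obstructed. \qed
\end{cor}

\begin{rem}\label{limits}
We do not decide invariance for obstructed pairs in three situations: when $k$ is even, when $\eps=-1$ and $r=1$, and when every obstructing splitting has $c_1(d_2)=-1$. Examples 2, 3 and 4 below show that it can fail in each of them. The first situation cannot yield a non-zero invariant. Indeed, $L$ is then non-orientable by (\ref{parity}), so that $\mathfrak o$ can be reversed by moving $x_1$, and this changes all the spinor states. Configurations without real point are not considered here.
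\end{rem}

\subsection{Examples}\label{examples}

In all the examples, $\eps=-1$.

\medskip
1) Let $S$ be the blow-up of $\C P^2$ at seven generic real points, $X=S\times\C P^1$ with an anticanonical form, and $d$ the anticanonical class of $S$. Then $c_1(d)=2$ and $\R X$ is not orientable. The curves through a generic real point are the twelve nodal members of a pencil in $S$. The real ones are regular and all have the same class $h$. For an immersed two-sided circle in a $Pin^-$ surface, the sign of the tangent frames multiplied by $(-1)^{\#\text{crossings}}$ depends only on the class modulo two \cite{KT}. Hence curves with a solitary node and curves with a crossing node count with opposite signs. The difference of their numbers is the Euler characteristic of $\R S$ blown up at the two base points, namely $-8$. The invariant of Corollary \ref{cases}.2 is thus $\pm8$.

\medskip
2) Let $X=\C P^2\times\C P^1$ and $d$ have bidegree $(2,1)$, so that $k=4$. The curves to be counted are the graphs of the maps $\C P^1\to\C P^2$ of degree two with four generic prescribed values. There is exactly one. Indeed, if $z_1,\dots,z_4$ are to be sent to the standard projective frame, its coordinates are $(z_4-z_i)/(z-z_i)$, $1\le i\le3$. Hence $\chi=\pm1$ for the class $h$ of its real part. Since $\R X$ is not orientable, Remark \ref{limits} shows that $\chi$ is not invariant. This is also a counterexample to Corollary 4.2 of \cite{W2}, according to which the number of complex curves should be even.

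\medskip
3) Let $X$ be the quadric $y_1^2+y_2^2=y_3^2+y_4^2+y_5^2$, so that $L=(S^1\times S^2)/\pm1$, and let $d$ be the class of conics, so that $k=3$. Three generic points lie on a single conic. Up to the identity component of the real automorphism group, its real part is either $S^1\times\{pt\}$ or a great circle in $\{pt\}\times S^2$. Both types occur, for $r=1$ as well as for $r=3$, and both have $h=0$. The normal framing is given by constant vectors orthogonal to the plane of the conic.

Let $v(\theta)$ run along a great circle with pole $n$. The product of the two loops of frames is homotopic to the loop $(\partial_\theta,v',n)$ along $(e^{i\theta},v(\theta))$, $0\le\theta\le2\pi$. In $L$, this is twice a loop along which the frame comes back reflected. The product of the two spinor states is therefore $\eps=-1$. Thus $\chi$ depends on $\x$ even for the standard complex structure, contrary to the main theorem of \cite{W1}.

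\medskip
4) Let $W_t$ be the real family of rank two bundles on $\C P^1$ with $W_0=\cO(1)\oplus\cO(-1)$ and $W_t\cong\cO^2$ for $t\neq0$ which appears in the proof of Proposition 3.2 of \cite{W2}. We view $P(\cO\oplus W_t)$ as a family of complex structures on one manifold, tamed for small $t$ by a real K\"ahler form of the central fibre. The section $P(\cO)$ has normal bundle $W_t$, so that $k=1$. For $t\neq0$ it is the only curve of its class through any of its points. By the proposition just quoted, its spinor state changes with the sign of $t$. The hypothesis on $\Gamma$ in Corollary \ref{cases}.2 is thus needed.

\section{Proof of Theorem \ref{main}}

It suffices to prove independence of $J$. Assuming that $(d,h)$ is not obstructed, we first establish the following statement by induction on $m$.
\begin{itemize}
\item[$(H_m)$] If $\cW$ is a block over a connected open set, whose cycles have complexity at most $m$ and no component of negative Chern number, then $\chi_\cW$ is constant.
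\end{itemize}
The statement $(H_0)$ follows from Lemma \ref{generic} and (S2). It holds whether or not $(d,h)$ is obstructed. In \S\S\ref{jumps} and \ref{crossing} we fix $m\ge1$ and assume $(H_{m-1})$. Spheres of negative Chern number are treated in \S\ref{negative}.

\subsection{The jump at a wall}\label{jumps}

Let $(J,Z)$ be an injective wall of complexity $m$, and let $Z'$ be a nearby cycle of complexity at least $m$. Its components are close to subcycles of $Z$, which leaves only one possibility. Namely, $Z'$ has the same multiplicities as $Z$, and its components are real and $C^1$-close to those of $Z$. In cases (a) and (b) they meet, since $Z'$ is connected, and they do so at a single point, which is therefore real. Thus $Z'$ is a wall of the same type. By the implicit function theorem, these nearby walls form a family $Z_{J'}$ parameterized by a hypersurface $\cH\subset\cJ$ through $J$.

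A \emph{box} for $(J,Z)$ is a block $\cW$ over a neighbourhood $\cU$ of $J$ with the following properties. The hypersurface $\cH$ cuts $\cU$ into two connected halves; the cycles of $\cW$ of complexity at least $m$ are exactly the $Z_{J'}$; and no cycle of $\cW$ has a component of negative Chern number. We call the injective wall \emph{admissible} if the fibre $\pi^{-1}(J)$ is countable near $Z$. In that case $Z$ has arbitrarily small open and closed neighbourhoods in this fibre, so that arbitrarily small boxes exist.

By $(H_{m-1})$, the count $\chi_\cW$ of a box is constant on each half of $\cU$. The absolute value of the difference of these two constants is the \emph{jump} $j(J,Z)$. It does not depend on the box, because over a small neighbourhood of $J$ two boxes differ by blocks to which $(H_{m-1})$ applies.

\begin{lemma}\label{constant}
Two admissible walls joined by a path of injective walls have the same jump.
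\end{lemma}

\begin{proof}
A box for one wall of the path is also a box for the nearby ones. It is thus enough to make all walls $(J_\lambda,Z_\lambda)$ of the path admissible. We perturb $J_\lambda$ generically, keeping the ends fixed, by terms vanishing to infinite order along $Z_\lambda$. Consider the $J_\lambda$-cycles near $Z_\lambda$ and distinct from it.

In case (a), they are irreducible and solve a problem of index zero. In case (b), each of their components is either homologous to some $C_1+lC_2$ and contains $\x$, or homologous to some $lC_2$. Both problems have index zero. In case (c), they are irreducible, or of the form $E'+E''$, where $E'$ and $E''$ are close to $E$, meet each other, and $x_1\in E'$. If $E'=E$, then $E''$ solves a problem of index at most zero. Otherwise, the components other than $E$ solve a problem of negative index. In every case Lemma \ref{countable} gives countability.
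\end{proof}

\begin{prop}\label{transport}
Let $(J,Z)$ and $(J',Z)$ be admissible walls such that $J$ and $J'$ agree on the tangent bundles of the components of $Z$. Then $j(J,Z)=j(J',Z)$.
\end{prop}

\begin{proof}
The cycle $Z$ is holomorphic along the segment from $J$ to $J'$. We perturb this segment as in Lemma \ref{operators}, and then as in the previous proof, and call the result $J_\lambda$. In case (c), $\cD_Z$ is injective all along by Lemma \ref{operators}.

In case (b), and in case (a) with $\iota_1=\iota_2=0$, let $(v_1,v_2)\neq0$ lie in $\ker\cD_Z$. If both $v_i$ are non-zero, the two normal operators, of index zero, fail to be invertible at the same time. If one of them is zero, the other has zero image in $\nu$, and so lies in the kernel of an operator of index $-1$. Lemma \ref{operators} excludes both events. In all these cases Lemma \ref{constant} applies.

There remains case (a) with, say, $\iota_1=1$ and $\iota_2=-1$. The operator of $C_2$ is injective all along. Thus $\ker\cD_Z$ is the kernel of the operator of $C_1$ on sections with zero image in $\nu$, which has index zero. This kernel is non-zero at finitely many times. Let $\lambda_0$ be one of them, and let $v$ span the kernel. We must show that the jump is the same before and after $\lambda_0$.

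Near $J_{\lambda_0}$, the sphere $C_2$ persists, with its point conditions, over a hypersurface $\cH$. By finite-dimensional reduction, the reducible cycles near $Z$ are the zeros of a function $g(J'',s)$ on $\cH\times\R$, with $g=\partial_sg=0$ at $(J_{\lambda_0},0)$. The differential of $g$ along $\cH$ is non-zero by transversality. Add to the $J_\lambda$ a small term vanishing to second order along $C_1$ and supported away from $C_2$. This does not affect $\cD_Z$, and changes $\partial_s^2g$ by the class of $Q(v,v)$ in the cokernel, where $Q$ is an arbitrary equivariant quadratic term supported in a pair of discs. By unique continuation, we may therefore arrange that $\partial_s^2g\ne0$, and we do so before the last perturbation above.

The projection $\{g=0\}\to\cH$ is then a fold. Its two sheets $\{\pm\partial_sg>0\}$ are connected and consist of injective walls. They lie over the same half of $\cH$, and the other half carries no reducible cycle near $Z$. The fibre over $J_{\lambda_0}$ is countable near $Z$, so that $(J_{\lambda_0},Z)$ lies in an arbitrarily small block $\cW$. By $(H_0)$, the count $\chi_\cW$ is constant on each side of $\cH$. The two constants agree, since $\cH$ can be crossed in its empty half. Over a generic point of the other half, $\cW$ contains exactly two walls, both admissible, and their contributions to the change of $\chi_\cW$ cancel. They thus have the same jump. By Lemma \ref{constant}, all admissible walls of the two sheets have this jump, and the result follows.
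\end{proof}

\subsection{Passing through reducible and multiple curves}\label{crossing}

\begin{prop}\label{values}
The jump at an admissible wall of type (b) or (c) vanishes. At an admissible wall of type (a), it is $2$ if the component not containing $x_1$ has Chern number congruent to $\eps$ modulo four, and $0$ otherwise.
\end{prop}

\begin{proof}
By Lemma \ref{model} and Proposition \ref{transport}, we may compute in any model in which the wall is admissible. In each case we cross $\cH$ by moving $\x$.

\medskip
\emph{Type (a).} Label the components so that $\iota_2\le0$ and $k_2\ge1$. This is possible because $c_1(C_i)\ge0$. Take $a_1=k_1-1$ and $a_2=k_2-2$, so that $b_1=k_1+\iota_1-1$ and $b_2=k_2+\iota_2$. Then $Z$ has self-intersection $k-1$ in $\Sigma$, and $M$ has degree $k-1$ on $Z$. After twisting by $-\x$, each of the bundles $\cO_\Sigma(Z)|_Z$ and $M|_Z$ has bidegree $(0,-1)$ or $(-1,0)$, hence no cohomology. In particular $\cD_Z$ is injective.

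Move the points of $\x\cap C_2$ inside $\Sigma$, with a real normal velocity which is not the restriction of a section of $\cO(k_2-2)$. This path $\x(t)$ is transverse to $\cH$. By the vanishing above, the Douady space \cite{Dou} of $\Sigma$ is smooth at $Z$, and a unique member $Z_t$ near $Z$ contains $\x(t)$. The derivative of $Z_t$ at $t=0$ is a section of $\cO_\Sigma(Z)|_Z$. It does not vanish at the node, for otherwise it would restrict on $C_2$ to a section of $\cO(k_2-2)$ with the excluded values. Thus $Z_t$ is as in Lemma \ref{sign}, and it is regular for $t\ne0$.

Let $C$ be an irreducible cycle near $Z$ through $\x(t)$. Its projection to $\Sigma$ is homologous to $Z$ and has $k$ points in common with $Z_t$, whereas their intersection number is $k-1$. For $t=0$ this is impossible, so that the wall is admissible. For $t\ne0$ the projection must be $Z_t$. Then $C$ is a section of $M|_{Z_t}$ with $k$ zeros, so that $C=Z_t$. Hence the jump is $|\spn(Z_t)-\spn(Z_{-t})|$. When the $c_1(C_i)$ are odd, we have $b_i=a_i+1$ for both $i$. We conclude by Lemma \ref{sign}, exchanging the labels if $x_1\in C_2$.

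\medskip
\emph{Type (b).} Take $a_1=b_1=k-1$ and $a_2=b_2=-1$. Both normal operators are invertible, so that $\cD_Z$ is injective. Move $\x$ onto the curve $\{u_2=0,\ w=t\}$. This path is transverse to $\cH$. Let $F$ be the surface $\{u_1=0\}$, completed along $C_2$. We have
$$F\cdot C_1=1,\qquad F\cdot C_2=\Sigma\cdot C_2=-1 .$$
Consider a nearby cycle through $\x(t)$. Its components homologous to multiples of $C_2$ lie in $F$ and in $\Sigma$, and thus coincide with $C_2$. The remaining component $C$ is homologous to some $C_1+lC_2$ and is not contained in $F$, so that $l\le1$. If $l=1$, then $C$ is disjoint from $F\supset C_2$. Since $m\geq2$, the cycle would be disconnected. Hence $l=0$, the cycle has complexity $m$, and it lies over $\cH$. There is therefore no cycle near $Z$ for $t\ne0$, and only $Z$ itself for $t=0$. The wall is admissible and the jump vanishes.

\medskip
\emph{Type (c).} Take the total space of $\cO\oplus\cO(-1)$, and let $F$ be the total space of the first summand. The operator $\cD_Z$ is injective, and moving $x_1$ off $F$ is transverse to $\cH$. Since $F\cdot E=-1$, every nearby cycle lies in $F=E\times\C$. Again there is no cycle for $t\neq0$, and only $Z$ for $t=0$.
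\end{proof}

We can now prove $(H_m)$. Join two points where $\chi_\cW$ is defined by a generic path. It is enough to show that $\chi_\cW$ is constant near each point $J$ of this path. The cycles of complexity $m$ in $\cW$ over $J$ form a compact set. By Lemmas \ref{generic} and \ref{countable} they are admissible walls, and hence finite in number. Enclose them in disjoint boxes. Since $(d,h)$ is not obstructed, all their jumps vanish by Proposition \ref{values}. Over a small neighbourhood of $J$, the rest of $\cW$ is a block to which $(H_{m-1})$ applies. This completes the induction.

\subsection{Passing through spheres of negative Chern number}\label{negative}

Call a sphere \emph{negative} if its Chern number is negative and its area is at most $\omega(d)$. If $J$ has no negative sphere, the same holds nearby by Gromov compactness. Then $\chi=\chi_\cZ$ is constant near $J$, by $(H_m)$ for large $m$.

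By \S\ref{transv}, every other point of a generic path is \emph{exceptional}, in the following sense. It has exactly one negative sphere $E$; this sphere is real, embedded and disjoint from $\x$; it has $c_1(E)=-1$; and its normal operator is injective on invariant sections. The real part of $E$ is non-empty because $c_1(E)$ is odd, but it need not lie in $L$. Theorem \ref{main} thus follows from the next proposition.

\begin{prop}
If $(d,h)$ is not obstructed, then $\chi$ is constant near every exceptional $J$.
\end{prop}

\begin{proof}
We work in the open convex set of structures whose Cayley transform has norm less than some fixed $\kappa<1$. These are uniformly tame, so that the areas of their negative spheres take finitely many values. We argue by decreasing induction on the area $a$ of $E$.

\medskip
\emph{Step 1: the global jump.} Say that $J'$ satisfies $(*)$ if $E$ is $J'$-holomorphic, its normal operator is injective on invariant sections, and it is the only negative $J'$-sphere of area at most $a$. Near such a $J'$, the sphere $E$ persists as a real sphere over a hypersurface $\cH$. By Gromov compactness, these deformations of $E$ are the only real negative spheres of area at most $a$ for structures near $J'$. A generic path on one side of $\cH$ therefore meets only exceptional structures whose negative sphere has larger area. By induction, $\chi$ is constant on each side. Let $\Delta(J')$ be the absolute value of the difference. It is locally constant on the set where $(*)$ holds, and we must show that $\Delta(J)=0$.

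\medskip
\emph{Step 2: reduction to an integrable neighbourhood.} After a small generic perturbation preserving $E$, the normal operator is injective on all sections, and $(*)$ still holds. By Lemmas \ref{model} and \ref{operators}, there is a path of germs $J^\lambda$ along $E$, all equal to $J$ on $TX|_E$, which goes from $J$ to the model $\cO(-2)\oplus\cO(-1)$ and whose normal operators $D^\lambda$ are injective on all sections. Fix $p>2$ and $\gamma>0$ such that
$$\|D^\lambda v\|_{L^p}\ge2\gamma\|v\|_{W^{1,p}}$$
for all $\lambda$ and $v$. Subdivide the path so that consecutive operators differ by at most $\gamma$ in $C^0$ norm.

Suppose that $J$ satisfies $(*)$ and has one of these germs, with operator $D$. Let $J'$ be the next germ, with operator $D'$. Consider the structures $J+s\beta_\delta(J'-J)$, $0\le s\le1$, where $\beta_\delta$ is an invariant cut-off function, equal to one near $E$, supported at distance less than $\delta$ from $E$, and with gradient $O(1/\delta)$. They are bounded in $C^1$ and tend to $J$ in $C^0$ as $\delta\to0$. Their normal operators are injective. We claim that they all satisfy $(*)$ when $\delta$ is small.

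Otherwise we obtain, for a sequence $\delta_n\to0$, negative spheres $E_n\ne E$ of area at most $a$. Gromov compactness holds for $C^0$-convergent structures \cite{IS}. The limit has a negative component, so that it is $E$ and there is no bubbling. The $C^1$ bound and elliptic regularity then give convergence in $C^1$. Thus $E_n$ is the graph of a normal section $v_n\neq0$ tending to zero in $C^1$, and
$$Dv_n+s_n\beta_{\delta_n}\cdot(D'-D)v_n=o(|v_n|+|\nabla v_n|).$$
This contradicts the choice of $\gamma$, and proves the claim.

After finitely many such steps, which preserve $\Delta$, the structure $J$ is that of the model on a small neighbourhood of $E$ disjoint from $\x$. This neighbourhood contains no compact curve other than $E$. We finally perturb $J$ generically outside a smaller neighbourhood.

\medskip
\emph{Step 3: the flip.} Let $\C^*$ act on pairs $(\xi,\eta)\in\C^2\times\C^3$ with weights $1$ and $-1$. Set
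$$V=\{\xi\ne0\}/\C^*,\qquad V^+=\{\eta\ne0\}/\C^*,\qquad\tau=\xi_0\eta_0+\xi_1\eta_1 .$$
Then $V$ is the total space of $\cO(-1)^3$ over $E=\{\eta=0\}$, and $V^+$ is the total space of $\cO(-1)^2$ over $P=\{\xi=0\}\cong\C P^2$. Moreover $V\setminus E=V^+\setminus P$. On $V$, the function $\tau$ is a submersion whose zero fibre is our model $\cO(-2)\oplus\cO(-1)$. On $V^+$, its only critical point is $q=[0:0:1]\in P$.

Trivializing $\tau$ near $E$ and cutting off, we obtain a real almost complex structure on the product of $X$ with a small disc. The projection to the disc is holomorphic, and is isomorphic to $\tau:V\to\C$ near $E\times\{0\}$. The fibres carry structures $J_t$ with $J_0=J$. For real $t$ they belong to $\cJ$ and form a path transverse to $\cH$, because $\cO(-1)^3$ has no section. Replace now a neighbourhood of $E$ in $V$ by the corresponding neighbourhood of $P$ in $V^+$, and call the result $\mathcal X^+$. The fibres over $t\neq0$ are unchanged. The new central fibre $X^+$ is obtained from the blow-up $\widetilde X$ of $X$ along $E$ by contracting a curve $Q$ to the point $q$. Indeed, the exceptional divisor is $\{\tau=0\}\subset E\times P$, and it maps to $P$ by contracting $Q=E\times\{q\}$.

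The cycles $Z_t$ over $J_t$, for real $t\ne0$, have bounded area in $\mathcal X^+$. To see this, use on $V^+$ the K\"ahler form $dd^c|\xi\otimes\eta|^2+dd^c\log|\eta|^2$. The first term is smooth on $V$. As for the second, let $\beta\ge0$ be a cut-off function equal to one near $E$. Since $dd^c\log|\xi|^2\ge0$ and $Z_t$ avoids $E$, Stokes' theorem gives
$$\int_{Z_t}\beta\,dd^c\log|\eta|^2\le\int_{Z_t}\beta\,dd^c\log|\xi\otimes\eta|^2=\int_{Z_t}\log|\xi\otimes\eta|^2\,dd^c\beta ,$$
which is bounded in terms of the area in $X$.

Any sequence of such cycles with $t\to0$ therefore has a subsequence converging to a connected real rational cycle $B\subset X^+$ through $\x$, on which $c_1(\mathcal X^+)$ has degree $2k$. This class has degree one on the lines of $P$, and pulls back to $c_1(\widetilde X)$ by adjunction. The components of $B$ not contained in $P$ lift to spheres of $\widetilde X$ which enter the region where $J$ is generic. By \S\ref{transv}, each of them has non-negative Chern number. Moreover, their reduced union has Chern number at least $2k$ plus the cost of any further incidence, including a meeting with $Q$ or a tangency with the exceptional divisor. Hence $B$ has no component in $P$, and there is no further incidence. Being connected, $B$ is a regular embedded sphere in $X^+\setminus\{q\}$, transverse to $P$.

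There are thus finitely many such limits, and each deforms to a unique regular sphere $B_t$ through $\x$ for every small real $t$. Let $\overline B$ be the image of $B$ in $X$, let $\mu$ be the number of points of $B\cap P$, and let $\rho\equiv\mu\pmod 2$ be the number of real ones. Near each of these points, $\xi$ runs along a curve of $\C^2$ which converges to a smooth branch through the origin, but avoids the origin for $t\ne0$. In $X$, this produces one copy of $E$ as $t\to0$. Consequently, for both signs of $t$,
\begin{equation}\label{class}
[B_t]=[\overline B]+\mu[E],\qquad[\R B_t]=[\R\overline B]+\rho[\R E].
\end{equation}
It follows that, for small $t\ne0$, the cycles over $J_t$ are exactly the spheres $B_t$.

\medskip
\emph{Step 4: the signs.} We claim that $\spn(B_t)\spn(B_{-t})=\eps^\rho$. The spheres $B_t$ form a smooth family of regular curves in the fibres of $\mathcal X^+$, including at $t=0$. By (S1), their spinor states are the signs of loops of frames $f_t$ which are continuous in $\mathcal X^+$. Away from $P$, the frames $f_t$ and $f_{-t}$ are close to each other in $L$. The product of the two signs is thus a product of $\rho$ local factors. Each factor is the sign of the loop which follows $f_t$ along a short arc around a real point of $B\cap P$, and comes back along $f_{-t}$.

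This factor does not depend on the continuous family of frames along the arcs. It is also unchanged when the arcs are deformed, as long as they cross $\R P\setminus\{q\}$ transversely at $t=0$. This last set is connected, so that one computation suffices. In the chart $\eta_0=1$, the fibres of $\tau$ have coordinates $(\xi_1,\eta_1,\eta_2)$. We take the arcs $\eta_1=\eta_2=0$, with the coordinate frames.

On the real part of a fibre of $\tau$ in $V$, use the coordinates
$$\theta=\arg(\xi_0+i\xi_1),\qquad s=\xi_0\eta_1-\xi_1\eta_0,\qquad w=|\xi|\,\eta_2,$$
subject to $(\theta,s,w)\sim(\theta+\pi,s,-w)$. Our arc is given by $\theta=\arg(t+i\xi_1)$, $s=-\xi_1$, $w=0$. Up to errors tending to zero with $t$, the angle $\theta$ goes from $-\pi/2$ to $\pi/2$ if $t>0$, and from $-\pi/2$ to $-3\pi/2$ if $t<0$. The first two vectors of the frame span the $(\theta,s)$-plane, the first one satisfies $ds=-1$, and the third is a positive multiple of $\partial_w$. The frames of given orientation with these properties form a contractible set. Our loop is therefore homotopic to a frame with constant coordinates carried twice around $\R E$. After one turn this frame is reflected, so that the local factor is $\eps$. This proves the claim.

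Suppose that $\eps^\rho=-1$ for some $B$. Then $\eps=-1$, the integers $\rho$ and $\mu$ are odd, and $\R E\subset L$. The classes of $E$ and $\overline B$ belong to $\Gamma$, the latter because $\overline B$ can be made embedded by perturbing it together with $J$. By (\ref{class}) and Lemma \ref{semigroup}, the splitting $d=([\overline B]+(\mu-1)[E])+[E]$ shows that $(d,h)$ is obstructed, a contradiction. Hence $\chi(J_t)=\chi(J_{-t})$, that is, $\Delta(J)=0$.
\end{proof}

\section{Proof of Theorem \ref{converse}}

The jumps of Proposition \ref{values} could a priori cancel, since several walls may lie over the same hypersurface. To rule this out, we examine $\chi$ near the intersection of two hypersurfaces. Only $(H_0)$ is used below.

Write $c_1(d_i)=2l_i+1$, so that $l_i\ge0$ and $l_1+l_2=k-1$. Since $k$ is odd, the $l_i$ are both even if $\eps=+1$ and both odd if $\eps=-1$. Let $Z=C_1+C_2$ be a nodal pair realizing the splitting, as in Lemma \ref{semigroup}. By the hypothesis on $r$, we can move the configuration so that $x_1$ is the node and the other points form real subsets $I_i\subset C_i$ with $l_i$ elements. By Lemma \ref{model}, we can choose $J$ with the model $a_i=l_i-1$, $b_i=l_i$ near $Z$. Once more, $Z$ has self-intersection $k-1$ in $\Sigma$, and $M$ has degree $k-1$ on $Z$.

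\subsection{The count near the reducible curve}

Twisted by $-I_i-x_1$, the normal bundle of $C_i$ is $\cO(-2)\oplus\cO(-1)$. Hence $C_i$ persists, as a real sphere through $I_i\cup\{x_1\}$, over a hypersurface $\cH_i$. Moving $x_1$ to $(s_1,s_2,0)$ gives a two-parameter family transverse to both, in which $\cH_1=\{s_2=0\}$ and $\cH_2=\{s_1=0\}$. These hypersurfaces thus cut a neighbourhood of $J$ into four connected quadrants. Every reducible cycle near $Z$ has a component through $x_1$, and so lies over $\cH_1\cup\cH_2$.

The cycle $Z$ is isolated in $\pi^{-1}(J)$. Indeed, irreducible cycles are excluded by their intersection number with $Z$ in $\Sigma$, as in Proposition \ref{values}. A reducible one contains $C_1$, say. Its other component is close to $C_2$ and contains $I_2$, so that it is a section of $M|_{C_2}$ vanishing on $I_2$. Such a section meets $C_1$ only if it is zero. Hence $(J,Z)$ lies in an arbitrarily small block $\cW_0$. By $(H_0)$, the count $\chi_{\cW_0}$ is constant on each quadrant.

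The bundle $\cO_\Sigma(Z)|_Z(-I_1-I_2)$ is trivial. The curves of $\Sigma$ near $Z$ which contain $I_1\cup I_2$ therefore form a one-parameter family $Z_t$ whose derivative does not vanish at the node. Near the node, they are the level sets of the product of $u_1u_2$ by a unit. For $s_1s_2\neq0$, exactly one of them contains $(s_1,s_2,0)$, and it is the only cycle of $\cW_0$, by the argument of Proposition \ref{values}. By Lemma \ref{sign}, its spinor state is the sign of $s_1s_2$, up to a constant factor $\pm1$. The alternating sum of $\chi_{\cW_0}$ over the four quadrants is thus $\pm4$.

\subsection{The other curves}

Perturb $J$ slightly to a structure $J'$ which is generic among those agreeing with $J$ to infinite order along $Z$. It still lies in $\cH_1\cap\cH_2$. By the proof of Lemma \ref{generic}, a $J'$-cycle which contains neither $C_1$ nor $C_2$ is a regular sphere. For reasons of area, only $Z$ contains both.

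Consider a cycle $mC_1+R$, where $m\ge1$ and $R$ contains neither $C_1$ nor $C_2$. If $R=0$, then $I_2$ is empty, so that $(m-1)c_1(C_1)=1$. The cycle is then $2C_1$, and $k=1$. If $R\ne0$, then $R$ contains $I_2$ and each of its connected components meets $C_1$. Its irreducible components have non-negative Chern numbers, and
$$2l_2+c\le c_1(R_{\rm red})\le c_1(R)=2l_2+1-(m-1)c_1(C_1),$$
where $c\ge1$ is the cost of the further incidences. Hence $m=c=1$, and $R$ is a single real embedded sphere, which meets $C_1$ once and away from $\x$.

In both cases, a nearby cycle of positive complexity contains a sphere close to $C_1$ through $I_1\cup\{x_1\}$. The normal operator of $C_1$ is injective on all sections vanishing at these points. Such a sphere is therefore unique, hence real, and the cycle lies over $\cH_1$. The same holds with $C_1$ and $C_2$ exchanged.

In the compact set $\pi^{-1}(J')\setminus\cW_0$, the cycles containing $C_1$ and those containing $C_2$ form two disjoint closed subsets, and all other points are isolated. Over a small neighbourhood of $J'$, the complement of $\cW_0$ is therefore the disjoint union of two blocks $\cW_1$ and $\cW_2$, such that the cycles of positive complexity of $\cW_i$ lie over $\cH_i$. By $(H_0)$, the count $\chi_{\cW_i}$ depends only on the side of $\cH_i$, so that its alternating sum over the four quadrants vanishes. The alternating sum of $\chi=\chi_{\cW_0}+\chi_{\cW_1}+\chi_{\cW_2}$ is thus $\pm4$, and $\chi$ is not constant. \qed

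\end{document}
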